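\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Solitary waves and vortices for the Klein--Gordon--Maxwell system]
{Existence and multiplicity of solitary waves and vortices for the Klein--Gordon--Maxwell system with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper is concerned with the Klein--Gordon--Maxwell system
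\begin{gather*}
-\Delta u+\big[m^2+|\ell\nabla\vartheta-q\bA|^2-(\omega-q\phi)^2\big]u=f(u),\\
-\Delta\phi=q(\omega-q\phi)u^2,\qquad \nabla\times(\nabla\times\bA)=q(\ell\nabla\vartheta-q\bA)u^2
\end{gather*}
in $\R^3$, where $\vartheta$ is the azimuthal angle. Under Berestycki--Lions conditions on $f$, we find a nontrivial finite energy solution for every frequency $0<\omega<m$, every coupling $q>0$ and every $\ell\in\Z$, and infinitely many radial solutions for $\ell=0$. Our condition on the primitive of $f$ is also necessary. The proof combines a perturbation approach with global and local Pohozaev identities. For $f(u)=|u|^{p-2}u$ the whole range $2<p<6$, $0<\omega<m$ is covered. This settles the case $2<p<3$, $\omega\ge m\sqrt{(p-2)(4-p)}$ left open by Azzollini, Pisani and Pomponio (Proc. Roy. Soc. Edinburgh A, 141 (2011)), and removes the frequency restriction from the vortex theorem of Benci and Fortunato (Nonlinear Anal., 70 (2009)).
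\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study finite energy solutions of the system
\begin{equation}\label{KGM}\tag{KGM}
\left\{
\begin{aligned}
&-\Delta u+\big[m^2+|\ell\nabla\vartheta-q\bA|^2-(\omega-q\phi)^2\big]u=f(u),\\
&-\Delta\phi=q(\omega-q\phi)u^2,\\
&\nabla\times(\nabla\times\bA)=q(\ell\nabla\vartheta-q\bA)u^2,
\end{aligned}
\right.\qquad x\in\R^3,
\end{equation}
where $0<\omega<m$, $q>0$, $\ell\in\Z$, and $(r,\vartheta,z)$ are cylindrical coordinates. The system describes a charged scalar field $\Psi$ of mass $m$ interacting with its own electromagnetic field. The Lagrangian density of the model is
\[
\tfrac12|(\partial_t+iq\phi)\Psi|^2-\tfrac12|(\nabla-iq\bA)\Psi|^2-W(|\Psi|)
+\tfrac12|\partial_t\bA+\nabla\phi|^2-\tfrac12|\nabla\times\bA|^2,
\]
where
\[
W(s)=\tfrac12m^2s^2-F(s),\qquad F(s)=\int_0^sf(t)\,dt.
\]
One obtains \eqref{KGM} by taking static potentials and $\Psi=u(x)e^{i(\ell\vartheta-\omega t)}$. Solutions with $\ell\ne0$ carry a magnetic field and are called vortices. For $\ell=0$ and $\bA=0$ we have the electrostatic system
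\begin{equation}\label{E}
-\Delta u+\big[m^2-(\omega-q\phi)^2\big]u=f(u),\qquad -\Delta\phi=q(\omega-q\phi)u^2 .
\end{equation}
More on the physical meaning of these equations can be found in \cite{BF02,BF10,LSWW}.

\subsection{Overview and motivation}
Consider first $f(u)=|u|^{p-2}u$. Benci and Fortunato \cite{BF02} found infinitely many radial solutions of \eqref{E} for $4<p<6$ and all $0<\omega<m$. D'Aprile and Mugnai showed in \cite{DM2} that $2<p<6$ is necessary for existence. In \cite{DM1} they treated $2<p\le4$ under the restriction
\begin{equation}\label{DM}
\omega<m\sqrt{(p-2)/2}.
\end{equation}
Using the monotonicity trick and the Pohozaev identity, Azzollini, Pisani and Pomponio \cite{APP} obtained a solution for all $0<\omega<m$ if $3\le p<4$, and for
\begin{equation}\label{APP}
\omega<m\sqrt{(p-2)(4-p)}\qquad\text{if }2<p<3.
\end{equation}
Ground states and nonlinearities of Ambrosetti--Rabinowitz type are studied in \cite{AP,CT,Wang}, again with restrictions on $\omega/m$ for exponents close to $2$. Other results, which allow more general $f$, require a small coupling $q$; see Long \cite{Long} and Jeong and Seok \cite{JS}.

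Less is known about vortices. Benci and Fortunato \cite{BF09} constructed them for $2<p<6$, assuming \eqref{DM} when $p<4$; see also \cite{dAMP}. In \cite{BF10} they treated potentials $W\ge0$ for small $q$, with a frequency which is not prescribed.

Small exponents cause a similar difficulty for Kirchhoff equations. There it was overcome by Liu, Luo and Zhang \cite{LLZ}, who replace Palais--Smale sequences by exact solutions of perturbed problems. The Pohozaev identity bounds these solutions. A local Pohozaev identity, in the manner of Cerami, Devillanova and Solimini \cite{CDS}, then prevents them from splitting: the force of the external potential on an escaping piece decays slowly, while the boundary terms that should balance it are exponentially small. This scheme is the starting point of our work.

\subsection{Our problem}
The intervals \eqref{DM} and \eqref{APP} shrink to a point as $p\to2$, and no nonexistence theorem accounts for the missing frequencies. We are led to ask:
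\begin{center}
\begin{minipage}{13cm}\it
Is \eqref{KGM} solvable for every $0<\omega<m$ and every $q>0$ when $f(u)=|u|^{p-2}u$ and $2<p<4$? For which general nonlinearities is this true?
\end{minipage}
\end{center}
To our knowledge, \eqref{APP} for $\ell=0$ and \eqref{DM} for $\ell\neq0$ are the widest ranges known for arbitrary coupling. We answer both questions.

\subsection{Our results}
Our assumptions are of Berestycki--Lions type \cite{BL1}:
\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ is odd and $\lim_{s\to0}f(s)/s=0$;
\item[$(f_2)$] $\lim_{s\to\infty}f(s)/s^5=0$;
\item[$(f_3)$] there is $s_0>0$ such that $F(s_0)>\frac12m^2s_0^2$.
\end{itemize}

\begin{remark}
These conditions hold for $f(u)=|u|^{p-2}u$ with any $p\in(2,6)$. They involve neither $\omega$ nor $q$, and they allow $f$ to be bounded or to change sign on $(0,\infty)$.
\end{remark}

Let $H_\ell$ be the space of functions $u=u(r,z)\in H^1(\R^3)$ with $\ell u/r\in L^2(\R^3)$. Let $D=D^{1,2}(\R^3)$, and let $\mathcal A$ be the space of fields in $D^3$ of the form $b(r,z)\nabla\vartheta$. By a solution of \eqref{KGM} we mean a weak solution in $H_\ell\times D\times\mathcal A$. It is nontrivial if $u\ne0$, and its action is
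\[
\frac12\int_{\R^3}\Big(|\nabla u|^2+|\nabla\bA|^2-|\nabla\phi|^2+\big[|\ell\nabla\vartheta-q\bA|^2-(\omega-q\phi)^2\big]u^2\Big)+\int_{\R^3}W(u).
\]

\begin{theorem}\label{T1}
Assume $(f_1)$--$(f_3)$, and let $0<\omega<m$, $q>0$, $\ell\in\Z$. Then \eqref{KGM} has a solution with $u>0$ in $\{r>0\}$. It also has a solution of least action among all its nontrivial solutions. For $\ell=0$, both statements hold in the class of radial solutions as well.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(f_1)$--$(f_3)$, and let $0<\omega<m$, $q>0$. Then \eqref{E} has a sequence of radial solutions whose actions tend to $+\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Assume $(f_1)$--$(f_2)$, and let $0<\omega<m$. If $(f_3)$ fails, then for all large $q$ the only solution of \eqref{E} in $H^1(\R^3)\times D$ is $(0,0)$. Hence \eqref{E} has a nontrivial solution for every $q>0$ if and only if $(f_3)$ holds.
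\end{theorem}

The main difficulty is to bound approximate solutions. By the Pohozaev identity, three times the action of a solution equals
\[
\|\nabla u\|_2^2+\|(\ell\nabla\vartheta-q\bA)u\|_2^2+2\|\nabla\bA\|_2^2-\|\nabla\phi\|_2^2 .
\]
The restriction \eqref{APP} arises when the negative term is absorbed by a linear combination with the Nehari identity. We prove instead that on exact solutions this term is of lower order:
\begin{equation}\label{key}
\|\nabla\phi\|_2^2\le \frac{C\,\|\nabla u\|_2^2}{\big(\log(2+\|\nabla u\|_2^2)\big)^{1/3}} .
\end{equation}
Two effects lie behind \eqref{key}. The first is screening, familiar from the physics of gauged Q-balls \cite{LSWW}. Since $q\phi\le\omega$, the charge of a set is at most a multiple of its capacity, and large rings and long thin tubes have small capacity compared with their length. This leaves the possibility of many small pieces spread far apart along the axis. The second effect excludes it. Such pieces repel each other, and by a local Pohozaev identity neither their exponential tails nor their magnetic attraction can balance the repulsion.

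\begin{remark}
Thus the Coulomb repulsion takes the role played by the external potential in \cite{CDS,LLZ}. In contrast with those papers, we need the local identity before any bound on the solutions is known. Also, the coercive term added in \cite{LLZ} would supply a force opposite to the repulsion. We therefore use a translation invariant perturbation, and solve the perturbed problems by the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{J}.
\end{remark}

Below, $c,C,C_1,\dots$ are positive constants which, unless a particular sequence is under discussion, depend only on $m,\omega,q,\ell,f$. Integrals with no domain are over $\R^3$. Section 2 sets up the variational framework. Section 3 contains the proofs of \eqref{key} and of Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} is proved in Section 4.

\section{Preliminary results}

Changing $(\ell,\bA)$ into $(-\ell,-\bA)$, we may assume $\ell\ge0$. Define $\kappa>0$ by $2\kappa^2=m^2-\omega^2$, and put
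\[
\|u\|^2=\int|\nabla u|^2+2\kappa^2u^2,\qquad \|u\|_{H_\ell}^2=\|u\|^2+\|\ell u/r\|_2^2 .
\]
Smooth functions with compact support in $\{r>0\}$ are dense in $H_\ell$. We write $H_{\rm rad}\subset H_0$ for the subspace of radial functions. A field $\bA=b\nabla\vartheta\in\mathcal A$ is divergence free, so $\nabla\times(\nabla\times\bA)=-\Delta\bA$ and $\int|\nabla\bA|^2=\int r^{-2}|\nabla b|^2$.

We eliminate the potentials by the reduction method of \cite{BF02}. For $u\in H_\ell$ let
\[
\cE(u)=\min_{\phi\in D}\int|\nabla\phi|^2+(\omega-q\phi)^2u^2,\qquad
\cM(u)=\min_{\bA\in\mathcal A}\int|\nabla\bA|^2+|\ell\nabla\vartheta-q\bA|^2u^2 .
\]

\begin{lemma}\label{Lred}
These minima are attained at unique points $\phi_u$ and $\bA_u$. With
\[
h=\omega-q\phi_u,\qquad \bv=\ell\nabla\vartheta-q\bA_u,\qquad \rho=qhu^2,\qquad \bj=q\bv u^2,
\]
the following hold.
\begin{itemize}
\item[(i)] $-\Delta\phi_u=\rho$ and $-\Delta\bA_u=\bj$. Moreover,
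\[
\|\nabla\phi_u\|_2^2=\int\rho\phi_u\le\cE(u)=\frac\omega q\int\rho,\qquad \|\nabla\bA_u\|_2^2=\int\bj\cdot\bA_u .
\]
\item[(ii)] $0\le h\le\omega$, $\ |\bA_u|\le\ell/(qr)$, $\ \bj=|\bj|\,r\nabla\vartheta$, and $r|\bj|\le q\ell u^2$.
\item[(iii)] The maps $u\mapsto\phi_u$ and $u\mapsto\bA_u$ are of class $C^1$ and weakly sequentially continuous.
\end{itemize}
\end{lemma}

\begin{proof}
Both functionals are strictly convex and coercive, on $D$ and on $D^3$ respectively. The second is invariant under $\bA\mapsto(\det R)R^{-1}\bA(R\,\cdot)$ for $R\in O(2)$ acting on $(x_1,x_2)$. The fixed space of this action is $\mathcal A$, so the minimizer over $D^3$ lies in $\mathcal A$. The Euler equations are
\[
(-\Delta+q^2u^2)\phi=q\omega u^2,\qquad(-\Delta+q^2u^2)\bA=q\ell u^2\nabla\vartheta ,
\]
with right-hand sides in $L^{6/5}$. Testing them with $\phi_u$ and $\bA_u$ gives (i).

Truncating $\phi$ to $[0,\omega/q]$, or $b$ to $[0,\ell/q]$, does not increase the functionals. By uniqueness this gives (ii).

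The two operators above are isomorphisms onto the dual spaces. They and the right-hand sides depend smoothly on $u\in H_\ell$, so the maps are $C^1$. If $u_n\rightharpoonup u$, the potentials are bounded, and by Rellich's theorem their weak limits solve the Euler equations for $u$. This proves (iii).
\end{proof}

The reduced action
\[
J(u)=\frac12\int|\nabla u|^2+\int W(u)-\frac12\cE(u)+\frac12\cM(u)
\]
is therefore of class $C^1$ on $H_\ell$. It satisfies $J(-u)=J(|u|)=J(u)$, and
\begin{equation}\label{V}
J'(u)\varphi=\int\nabla u\cdot\nabla\varphi+Vu\varphi-f(u)\varphi,\qquad V:=m^2-h^2+|\bv|^2\ge2\kappa^2+|\bv|^2 .
\end{equation}
By symmetric criticality, the solutions of \eqref{KGM} are the triples $(u,\phi_u,\bA_u)$ with $J'(u)=0$, and their action is $J(u)$. For $\ell=0$ we have $\bA_u=0$, and the gradient of $J$ at a radial function is radial.

We record some elementary bounds. Using zero as a competitor, and then the inequality $\|\ell u/r\|_2\le\|\bv u\|_2+q\|\bA_u\|_6\|u\|_3$, we get
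\begin{equation}\label{EM}
0\le\cE(u)\le\omega^2\|u\|_2^2,\qquad 0\le \cM(u)\le\|\ell u/r\|_2^2\le C\cM(u)(1+\|u\|^2).
\end{equation}
By $(f_1)$ we can fix $\delta>0$, independent of $q$, such that
\begin{equation}\label{delta}
2|f(s)|\le\kappa^2|s|\qquad\text{for }|s|\le2\delta .
\end{equation}
The competitor $\phi=\frac\omega q\min\{|u|/\delta,1\}$ gives
\begin{equation}\label{Ebound}
\cE(u)\le\frac{\omega^2}{q^2\delta^2}\int|\nabla u|^2+\omega^2\int_{\{|u|\le\delta\}}u^2 .
\end{equation}
Finally, $(f_1)$ and $(f_2)$ imply that, for each $\eps>0$,
\begin{equation}\label{growth}
2|f(s)|\le\kappa^2|s|+C|s|^5,\qquad 2|f(s)|\le\eps(|s|+|s|^5)+C_\eps s^2 .
\end{equation}

\section{Existence}

\subsection{The perturbed problem}
In this subsection we assume only $(f_1)$ and $(f_2)$. Let $g$ be the odd function with $g(s)=|f(s)|$ for $s\ge0$, and let $G(s)=\int_0^sg$, so that $G\ge|F|$. For $\lambda\in[0,1]$ set
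\[
f_\lambda=f+\lambda g,\qquad F_\lambda=F+\lambda G,\qquad J_\lambda(u)=J(u)-\lambda\int G(u).
\]
Note that $|f_\lambda|\le2|f|$. The critical points of $J_\lambda$ are the solutions of
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta u+Vu=f_\lambda(u),\qquad u\in H_\ell,
\end{equation}
where $V$ depends on $u$ as in \eqref{V}. All constants below are independent of $\lambda$. For a solution $u$ we write $\phi=\phi_u$, $\bA=\bA_u$ and
\[
T=\int|\nabla u|^2,\qquad N(x)=\|u\|_{H^1(B_1(x))}.
\]

\begin{lemma}\label{Lsmall}
There are $\eps_0,C_1>0$ such that every solution $u$ of \eqref{P} has the following properties.
\begin{itemize}
\item[(i)] $u\in L^\infty(\R^3)$, and $|u|\le C_1N(x)$ in $B_{1/2}(x)$ whenever $N(x)\le\eps_0$.
\item[(ii)] $\int_{\{|u|\le\sigma\}}u^2\le C\sigma T$ for $0<\sigma\le\delta$.
\item[(iii)] If $u\ne0$, then $\|u\|\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
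(i) Kato's inequality, \eqref{V} and \eqref{growth} give $-\Delta|u|\le C|u|^5$ weakly in $\R^3$. Hence $u$ is locally bounded by the Brezis--Kato argument \cite{BK}. If $N(x)$ is small, so is $\|u^4\|_{L^{3/2}(B_1(x))}$, and the same argument bounds $u$ uniformly in $L^{18}(B_{3/4}(x))$. Moser's estimate for subsolutions then gives the stated inequality. Since $N(x)\to0$ as $|x|\to\infty$, $u$ is bounded.

(ii) Let $\beta$ be the odd Lipschitz function which equals $\min\{s,\sigma\}$ on $[0,\delta]$, is affine on $[\delta,2\delta]$, and vanishes on $[2\delta,\infty)$. Then $\beta'\ge-\sigma/\delta$. Testing \eqref{P} with $\beta(u)$ and using \eqref{delta}, we get $\kappa^2\int u\beta(u)\le\sigma T/\delta$.

(iii) Testing with $u$ gives $\|u\|^2\le\int f_\lambda(u)u\le\frac12\|u\|^2+C\|u\|^6$.
\end{proof}

We need a global and a local identity of Pohozaev type. The local one expresses the balance of vertical forces across a horizontal slab.

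\begin{lemma}\label{Lpoh}
Let $u$ solve \eqref{P}. Then
\begin{equation}\label{poh}
3J_\lambda(u)=T+\|\bv u\|_2^2+2\|\nabla\bA\|_2^2-\|\nabla\phi\|_2^2 .
\end{equation}
Moreover, let $\zeta\in C^\infty(\R)$ be nondecreasing, with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. Put
\[
\cK(x,y)=\frac{(\zeta(x_3)-\zeta(y_3))(x_3-y_3)}{|x-y|^3}\ge0,\qquad
\mathcal L=\frac12|\nabla u|^2+\frac12Vu^2-F_\lambda(u).
\]
Then
\begin{equation}\label{locpoh}
\iint\cK(x,y)\big[\rho(x)\rho(y)-\bj(x)\cdot\bj(y)\big]\,dx\,dy=8\pi\int\zeta'(z)\big[\mathcal L-(\partial_3u)^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is bounded, $\rho$ and $\bj$ belong to $L^1\cap L^2$. So their Newtonian potentials $\phi$ and $\bA$ are bounded, continuous and in $H^2_{\rm loc}$. The function $\psi=ue^{i\ell\vartheta}$ belongs to $H^1(\R^3)$, and off the axis
\[
-\Delta\psi=e^{i\ell\vartheta}\big[f_\lambda(u)-(V-\ell^2r^{-2})u\big]\in L^2(\R^3).
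\]
The axis has zero capacity, so $\psi\in H^2(\R^3)$.

Let $\chi_R(x)=\chi(|x|/R)$ be a standard cut-off, and let $X=\chi_R\,x$ or $X=\chi_R\,\zeta(z)e_3$. Since $X\cdot\nabla\vartheta=0$, we have $e^{i\ell\vartheta}X\cdot\nabla u=X\cdot\nabla\psi\in H^1$. Thus $X\cdot\nabla u\in H_\ell$. Testing \eqref{P} with this function and integrating by parts, we obtain
\begin{equation}\label{inner}
\int\langle DX\,\nabla u,\nabla u\rangle-\mathcal L\operatorname{div}X=\frac12\int(X\cdot\nabla V)u^2 .
\end{equation}
For $\ell\ne0$ one first cuts $X$ off near the axis. The resulting errors tend to zero because $|X\cdot\nabla r|\le Cr$ and $(X\cdot\nabla u)/r\in L^2$.

As $\nabla\vartheta$ is homogeneous of degree $-1$,
\[
\tfrac12(x\cdot\nabla V)u^2=\rho\,x\cdot\nabla\phi-|\bv|^2u^2-\bj\cdot\bA-\bj\cdot(x\cdot\nabla)\bA .
\]
The equations $-\Delta\phi=\rho$ and $-\Delta\bA=\bj$ give, as $R\to\infty$,
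\[
\int\chi_R\,\rho\,x\cdot\nabla\phi\to-\tfrac12\|\nabla\phi\|_2^2,\qquad
\int\chi_R\,\bj\cdot(x\cdot\nabla)\bA\to-\tfrac12\|\nabla\bA\|_2^2 .
\]
So the first choice of $X$ yields
\[
T-3\int\mathcal L=-\|\bv u\|_2^2-\tfrac12\|\nabla\bA\|_2^2-\tfrac12\|\nabla\phi\|_2^2 .
\]
Since $J_\lambda(u)=\int\mathcal L+\frac12\|\nabla\bA\|_2^2-\frac12\|\nabla\phi\|_2^2$, this is \eqref{poh}.

The second choice yields
\[
\int\zeta'\big[(\partial_3u)^2-\mathcal L\big]=\int\zeta\,\big(\rho\,\partial_3\phi-\bj\cdot\partial_3\bA\big).
\]
Insert the Newtonian potentials and symmetrize in $x$ and $y$ to get \eqref{locpoh}. The double integrals converge absolutely by the Hardy--Littlewood--Sobolev inequality, because $\rho,\bj\in L^{3/2}$.
\end{proof}

We turn to the minimax construction. The class of maps is that of \cite{HIT}, and the argument is the monotonicity trick; see \cite{AR,JL} for its symmetric form.

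\begin{lemma}\label{Lmm}
Let $H$ be $H_\ell$, or $H_{\rm rad}$ if $\ell=0$. Let $d\ge1$, and let $\gamma_0:S^{d-1}\to H$ be odd and continuous, with $J\circ\gamma_0<0$. Let $\Gamma$ be the set of odd continuous extensions of $\gamma_0$ to the closed unit ball of $\R^d$, and put
\[
c(\lambda)=\inf_{\gamma\in\Gamma}\max J_\lambda\circ\gamma .
\]
Then $0<c(1)\le c(\lambda)\le c(0)<\infty$. For almost every $\lambda\in(0,1)$ there is a bounded sequence $\{u_n\}\subset H$ with $J_\lambda(u_n)\to c(\lambda)$ and $J_\lambda'(u_n)\to0$. If $d=1$ and $\gamma_0(1)\ge0$, we may also require $\|u_n^-\|_2\to0$.
\end{lemma}

\begin{proof}
By \eqref{EM} and \eqref{growth},
\begin{equation}\label{lower}
J_\lambda(u)\ge\frac12\|u\|^2+\frac12\cM(u)-2\int G(u)\ge\frac14\|u\|^2-C\|u\|^6 .
\end{equation}
Every $\gamma\in\Gamma$ joins $\gamma(0)=0$ to a point where $J<0$, so $c(1)>0$. The function $c(\cdot)$ is finite and nonincreasing.

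Let $\lambda$ be a point where it is differentiable, and let $\tau_n\downarrow0$. There are $\Lambda>0$ and $\gamma_n\in\Gamma$ with
\[
\max J_\lambda\circ\gamma_n\le\max J_{\lambda-\tau_n}\circ\gamma_n\le c(\lambda)+\Lambda\tau_n .
\]
In the last case of the statement, we replace $\gamma_n(t)$ by $\operatorname{sgn}(t)|\gamma_n(t)|$. If $u$ is in the image of $\gamma_n$ and $J_\lambda(u)\ge c(\lambda)-\tau_n$, then
\[
\int G(u)=\frac{J_{\lambda-\tau_n}(u)-J_\lambda(u)}{\tau_n}\le\Lambda+1 .
\]
Let $S$ be the set of all such $u$, for all $n$. It is symmetric, and it is bounded in $H$ by \eqref{lower} and \eqref{EM}.

Suppose that no Palais--Smale sequence at level $c(\lambda)$ satisfies $\operatorname{dist}(u_n,S)\to0$. The quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Willem} then gives $\eps>0$ and an odd continuous map $\eta:H\to H$ which does not increase $J_\lambda$, fixes $\{J_\lambda\le0\}$, and sends $S\cap\{J_\lambda\le c(\lambda)+\eps\}$ into $\{J_\lambda\le c(\lambda)-\eps\}$. For large $n$ we get $\eta\circ\gamma_n\in\Gamma$ and $\max J_\lambda\circ\eta\circ\gamma_n<c(\lambda)$, which is impossible.

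In the last case the elements of $S$ do not change sign, and we replace $u_n$ by $-u_n$ where needed.
\end{proof}

The next lemma describes bounded sequences, by the concentration compactness method of Lions \cite{Lions}.

\begin{lemma}\label{Ldec}
Let $\lambda_n\to\lambda$ in $[0,1]$. Let $\{u_n\}$ be bounded in $H_\ell$, with $J_{\lambda_n}'(u_n)\to0$. Along a subsequence there are $k\ge0$, points $y_n^1,\dots,y_n^k$ on the axis, and nontrivial solutions $w_1,\dots,w_k$ of \eqref{P} such that
\[
|y_n^i-y_n^{i'}|\to\infty\ \ (i\ne i'),\qquad u_n(\cdot+y_n^i)\rightharpoonup w_i,\qquad J_{\lambda_n}(u_n)\to\sum_{i=1}^kJ_\lambda(w_i).
\]
If $k=0$, then $u_n\to0$ in $L^3$. If the $u_n$ are radial, then $k\le1$ and we can take $y_n^1=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lred}, every weak limit of vertical translates of $u_n$ solves \eqref{P}. By Lemma \ref{Lsmall}(iii) and the boundedness of $\{u_n\}$, the number $k$ of mutually diverging sequences $y_n^i$ with nonzero weak limits is bounded. Choose a subsequence for which $k$ is maximal, and put $\Omega_{n,R}=\R^3\setminus\bigcup_iB_R(y_n^i)$. We claim that
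\begin{equation}\label{van}
\lim_{R\to\infty}\limsup_{n\to\infty}\|u_n\|_{L^3(\Omega_{n,R})}=0 .
\end{equation}
Covering by unit balls and using Sobolev's inequality, we have
\[
\int_{\Omega_{n,R}}|u_n|^3\le C\|u_n\|^2\sup_{y\in\Omega_{n,R}}\|u_n\|_{L^3(B_1(y))}.
\]
If \eqref{van} failed, then along a subsequence there would be points $y_n$, diverging from all the $y_n^i$, with $\|u_n\|_{L^3(B_1(y_n))}\ge c$. By rotational symmetry they would stay at bounded distance from the axis. Their projections on the axis would contradict the maximality of $k$. In the radial case, the same symmetry argument shows that each $y_n^i$ is bounded.

By Lemma \ref{Lred}(i),
\[
J_\lambda(u)-\tfrac12J_\lambda'(u)u=\int P_\lambda(u),\qquad
P_\lambda(u):=\tfrac12f_\lambda(u)u-F_\lambda(u)+\tfrac12\bj\cdot\bA_u-\tfrac12\rho\phi_u .
\]
For fixed $R$ we have $\int_{B_R(y_n^i)}P_{\lambda_n}(u_n)\to\int_{B_R(0)}P_\lambda(w_i)$. This follows from Rellich's theorem, \eqref{growth} and Lemma \ref{Lred}(iii). For the magnetic term, write $\bj\cdot\bA=q(\bv u)\cdot(u\bA)$: the first factor converges weakly in $L^2$ and the second strongly in $L^2_{\rm loc}$. On the other hand, \eqref{growth} and H\"older's inequality with exponents $2,3,6$ give
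\[
\int_{\Omega_{n,R}}|P_{\lambda_n}(u_n)|\le C\eps+C_\eps\|u_n\|_{L^3(\Omega_{n,R})}
\]
for every $\eps>0$. Together with \eqref{van}, this proves the convergence of the actions.
\end{proof}

We now begin the proof of \eqref{key}. For a solution $u$ of \eqref{P}, define
\[
d\mu=\big(|\nabla u|^2+u^2\mathbf 1_{\{|u|\le\delta\}}\big)dx,\qquad \Sigma_\eps=\{x\in\R^3:N(x)\ge\eps\}.
\]
The set $\Sigma_\eps$ is compact and invariant under rotations about the axis. By Lemma \ref{Lsmall}(ii), $\mu(\R^3)\le CT$. Since $u^2\le\delta^{-4}u^6$ where $|u|>\delta$, we have $\mu(B_1(x))\ge N(x)^2-CN(x)^6$. Hence we can decrease $\eps_0\in(0,1)$ so that, for $0<\eps\le\eps_0$,
\begin{equation}\label{Sigma}
|u|\le C_1\eps\le\delta\ \text{ outside }\Sigma_\eps,\qquad \mu(B_1(x))\ge\eps^2/2\ \text{ for }x\in\partial\Sigma_\eps .
\end{equation}

\begin{lemma}\label{Lcov}
Let $u$ solve \eqref{P} and let $0<\eps\le\eps_0$. There are finitely many circles $\mathcal C_i=\{r=r_i,\ z=z_i\}$ such that every point of $\partial\Sigma_\eps$ is within distance $2$ of one of them, and
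\begin{equation}\label{cover}
\Sigma_\eps\subset\bigcup_i\{r\le r_i+2,\ |z-z_i|\le2\},\qquad \sum_i(r_i+2)\le C\eps^{-2}T .
\end{equation}
Moreover,
\begin{equation}\label{moment}
\int r|\bj|\le CT .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal family of such circles contained in $\partial\Sigma_\eps$ with mutual distances at least $2$ (we allow $r_i=0$). Their open $1$-neighbourhoods are disjoint. The $i$-th one contains at least $c(r_i+2)$ disjoint unit balls centred on $\mathcal C_i$. So \eqref{Sigma} gives $\eps^2\sum_i(r_i+2)\le C\mu(\R^3)\le CT$. By maximality, every point of $\partial\Sigma_\eps$ is within distance $2$ of some $\mathcal C_i$. Moving horizontally away from the axis from any point of $\Sigma_\eps$, we reach $\partial\Sigma_\eps$. This proves \eqref{cover}.

Let $B_s$ be a ball of radius $s$ centred on the axis. Take a cut-off $\chi\ge0$ equal to $1$ on $B_s$ and supported in $B_{2s}$, such that $\xi=\chi\,(-x_2,x_1,0)$ satisfies $|\Delta\xi|\le C/s$. By Lemma \ref{Lred},
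\[
\int_{B_s}r|\bj|\le\int\bj\cdot\xi=-\int\bA\cdot\Delta\xi\le\frac Cs\int_{B_{2s}}\frac{dx}r\le Cs .
\]
With \eqref{cover} for $\eps=\eps_0$, this gives $\int_{\Sigma_{\eps_0}}r|\bj|\le CT$. Outside $\Sigma_{\eps_0}$ we have $|u|\le\delta$ and $r|\bj|\le q\ell u^2$, so Lemma \ref{Lsmall}(ii) completes the proof of \eqref{moment}.
\end{proof}

The local Pohozaev identity shows that a solution cannot carry two substantial charges far apart.

\begin{lemma}\label{Lforce}
There is $C_2\ge2$ with the following property. Let $u$ solve \eqref{P}, let $z_*\in\R$ and $L\ge C_2(1+T)$, and put
\[
Q_\pm=\int_{\{r\le L,\ L\le\pm(z-z_*)\le3L\}}\rho .
\]
Then $Q_+Q_-\le C(1+T)^4/L^2$.
\end{lemma}

\begin{proof}
Let $\theta=(1+T)/L\le1/C_2$.

\emph{Step 1: choice of a slab.} Let $\nu$ be the image of the measure $\mu+r|\bj|\,dx$ under $x\mapsto z$. By \eqref{moment}, $\nu(\R)\le CT$. The weak type inequality for the Hardy--Littlewood maximal function gives a point $z_0$ with $|z_0-z_*|\le L/2$ and
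\begin{equation}\label{max}
\nu([z_0-s,z_0+s])\le C_3\theta s\qquad\text{for all }s>0 .
\end{equation}
After a translation, $z_0=0$. Put $a=\eps_0^2/(16C_3\theta)$, and fix $C_2$ so large that $a\ge2$. Then $\nu([-4a,4a])\le\eps_0^2/4$. If $\Sigma_{\eps_0}$ met the slab $\{|z|\le3a\}$, so would its boundary, and this would contradict \eqref{Sigma}. Hence $|u|\le\delta$ in that slab.

\emph{Step 2: exponential decay.} Let
\[
Y(s)=\int_{\{|z|\le s\}}|\nabla u|^2+|\bv|^2u^2+u^2 .
\]
For $0\le s\le2a$, test \eqref{P} with $\eta(z)^2u$, where $\eta(z)=\min\{1,(s+1-|z|)^+\}$. By \eqref{V} and \eqref{delta},
\[
Y(s)\le C\int_{\{s\le|z|\le s+1\}}u^2\le C\big(Y(s+1)-Y(s)\big).
\]
The first inequality gives $Y(2a)\le C\nu([-3a,3a])\le C$. The second gives $Y(s)\le\frac C{1+C}Y(s+1)$. By iteration,
\begin{equation}\label{Y}
Y(a)\le Ce^{-ca}\le C\theta^4 .
\end{equation}
In particular, the right-hand side of \eqref{locpoh} is at most $C\theta^4$ in absolute value.

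\emph{Step 3: the magnetic force.} We claim that
\begin{equation}\label{mag}
\Big|\iint\cK(x,y)\,\bj(x)\cdot\bj(y)\,dx\,dy\Big|\le C\theta^4 .
\end{equation}
Let $Z=\{|z|\le2\}$. Since $\cK\le C/|x-y|$, the Hardy--Littlewood--Sobolev inequality bounds the contribution of $Z\times Z$ by
\[
C\|\bj\|_{L^{6/5}(Z)}^2\le C\|\bv u\|_{L^2(Z)}^2\|u\|_{L^3(Z)}^2\le CY(a)\le C\theta^4 .
\]
For any other pair with $\cK(x,y)\ne0$ we have
\[
t:=|x_3-y_3|\ge\tfrac14\big(1+|x_3|+|y_3|\big).
\]
Let $r,r'$ be the distances of $x,y$ from the axis, and let $\alpha$ be the difference of their azimuthal angles. Then $\bj(x)\cdot\bj(y)=|\bj(x)||\bj(y)|\cos\alpha$ and $|x-y|^2=r^2+r'^2+t^2-2rr'\cos\alpha$. By the mean value theorem,
\[
\big||x-y|^{-3}-(r^2+r'^2+t^2)^{-3/2}\big|\le3rr't^{-5}.
\]
The second term on the left does not depend on $\alpha$, so it integrates to zero against $\cos\alpha$. The contribution of these pairs is therefore at most
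\[
C\Big(\int\frac{r|\bj|}{(1+|z|)^2}\Big)^2 .
\]
By Lemma \ref{Lred}(ii), \eqref{Y}, and \eqref{max} applied on dyadic intervals,
\[
\int\frac{r|\bj|}{(1+|z|)^2}\le q\ell\,Y(a)+\int_{\{|z|>a\}}\frac{d\nu}{z^2}\le C\theta^4+\frac{C\theta}a\le C\theta^2 .
\]
This proves \eqref{mag}.

\emph{Step 4: the electric force.} Steps 2 and 3 and \eqref{locpoh} give $\iint\cK\,\rho(x)\rho(y)\le C\theta^4$. The integrand is nonnegative. If $x$ and $y$ lie in the upper and lower cylinders of the statement, then $\zeta(x_3)=1$, $\zeta(y_3)=0$, $x_3-y_3\ge2L$ and $|x-y|\le7L$. Thus $\cK(x,y)\ge cL^{-2}$ there, and $Q_+Q_-\le CL^2\theta^4$.
\end{proof}

Combining this with screening, we obtain the a priori estimate.

\begin{lemma}\label{Lkey}
Every solution $u$ of \eqref{P} satisfies \eqref{key}. Consequently,
\begin{equation}\label{coer}
3J_\lambda(u)\ge\tfrac12T+\cM(u)-C ,
\end{equation}
and an upper bound for $J_\lambda(u)$ implies a bound for $\|u\|_{H_\ell}$ which is uniform in $\lambda\in[0,1]$.
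\end{lemma}

\begin{proof}
By \eqref{Ebound} and Lemma \ref{Lsmall}(ii), $\|\nabla\phi\|_2^2\le CT$. So it suffices to prove \eqref{key} for large $T$, and we may assume
\[
\eps:=(\log T)^{-1/3}\le\eps_0 .
\]
By Lemma \ref{Lred}(i) it is enough to show that $\int\rho\le C\eps T$. From \eqref{Sigma} and Lemma \ref{Lsmall}(ii),
\begin{equation}\label{out}
\int_{\R^3\setminus\Sigma_\eps}\rho\le q\omega\int_{\{|u|\le C_1\eps\}}u^2\le C\eps T .
\end{equation}
For $s>0$ let $\Phi(s)$ be the supremum of $\int_{\Sigma_\eps\cap\{z\in I\}}\rho$ over all intervals $I$ of length $s$. Let $\mathcal C_i$ be the circles of Lemma \ref{Lcov}. Put $L_0=C_4\eps^{-2}T$, with $C_4$ so large that
\[
L_0\ge\sum_i(r_i+2)\qquad\text{and}\qquad L_0\ge C_2(1+T).
\]
By \eqref{cover}, $\Sigma_\eps\subset\{r\le L_0\}$, and the projection of $\Sigma_\eps$ on the axis has measure at most $2L_0$.

\emph{Step 1: intervals of length $4L_0$.} Such an interval is contained in a closed interval $I'$ of length at most $10L_0$ whose endpoints are not in that projection. The compact set $\Sigma'=\Sigma_\eps\cap\{z\in I'\}$ then satisfies $\partial\Sigma'\subset\partial\Sigma_\eps$. Let $\tau$ be the sum of the arclength measures on the segment $\{r=0,\ z\in I'\}$ and on those circles $\mathcal C_i$ for which $r_i\ge\sqrt T$. Its mass is at most $CL_0$. Define
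\[
U(x)=\int\frac{d\tau(y)}{|x-y|}.
\]
A curve of length $l$ which passes within distance $b$ of $x$ contributes at least
\[
\int_0^{l/2}\frac{ds}{b+s}=\log\Big(1+\frac l{2b}\Big)
\]
to $U(x)$. Each point of $\partial\Sigma'$ is either within distance $2$ of a selected circle, whose length is at least $2\pi\sqrt T$, or within distance $\sqrt T+2$ of the segment, whose length is at least $T$. Hence $U\ge\frac14\log T$ on $\partial\Sigma'$ for large $T$. Since $U$ is superharmonic, the same bound holds on all of $\Sigma'$. By Fubini's theorem and $\phi\le\omega/q$,
\[
\frac{\log T}4\int_{\Sigma'}\rho\le\int U\rho=4\pi\int\phi\,d\tau\le CL_0 .
\]
Therefore
\begin{equation}\label{short}
\Phi(4L_0)\le\frac{C\eps^{-2}T}{\log T}=C\eps T .
\end{equation}

\emph{Step 2: longer intervals.} Let $L\ge L_0$ and consider any interval $[z_*-3L,z_*+3L]$. By Lemma \ref{Lforce}, the part of $\Sigma_\eps$ lying over one of its two outer thirds has charge at most $CT^2/L$. Removing that third leaves an interval of length $4L$. Thus
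\[
\Phi(6L)\le\Phi(4L)+CT^2/L .
\]
Apply this with $L=(3/2)^iL_0$, $i\ge0$, and sum. With \eqref{short} we get
\[
\int_{\Sigma_\eps}\rho\le\Phi(4L_0)+\frac{CT^2}{L_0}\le C\eps T .
\]
Together with \eqref{out}, this proves \eqref{key}.

In particular $\|\nabla\phi\|_2^2\le\frac12T+C$, and \eqref{coer} follows from \eqref{poh}. Finally, Lemma \ref{Lsmall}(ii) gives $\|u\|_2^2\le CT+\delta^{-4}\|u\|_6^6\le C(T+T^3)$, and \eqref{EM} bounds $\|\ell u/r\|_2$.
\end{proof}

We can now remove the perturbation.

\begin{proposition}\label{Pconv}
Let $\lambda_n\in[0,1]$ and $\lambda_n\to0$. Let $u_n$ be nontrivial solutions of $(P_{\lambda_n})$ with $\sup_nJ_{\lambda_n}(u_n)<\infty$. Then, along a subsequence and after vertical translations,
\[
u_n\rightharpoonup w\ne0\ \text{ in }H_\ell,\qquad J'(w)=0,\qquad J_{\lambda_n}(u_n)\to J(w).
\]
If the $u_n$ are radial, no translation is needed.
\end{proposition}

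\begin{proof}
The sequence is bounded by Lemma \ref{Lkey}, so Lemma \ref{Ldec} applies. We must show that $k=1$.

If $k=0$, then $u_n\to0$ in $L^3$, and \eqref{growth} gives $\|u_n\|^2\le\int f_{\lambda_n}(u_n)u_n\to0$. This contradicts Lemma \ref{Lsmall}(iii).

If $k\ge2$, apply Lemma \ref{Lforce} to $u_n$, with $z_*$ the height of the midpoint of $y_n^1$ and $y_n^2$, and with $L=|y_n^1-y_n^2|/4\to\infty$. It gives $Q_+Q_-\to0$. But the two cylinders contain $B_L(y_n^1)$ and $B_L(y_n^2)$. By Fatou's lemma and Lemma \ref{Lred},
\[
\liminf_{n\to\infty}Q_+Q_-\ge\frac{q^2}{\omega^2}\,\cE(w_1)\,\cE(w_2).
\]
The right-hand side is positive, since $\cE(w)=0$ forces $\phi_w=0$ and then $w=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $H$ be $H_\ell$, or $H_{\rm rad}$ if $\ell=0$. By $(f_3)$, $W(s_0)<0$. Approximating $s_0$ times the characteristic function of a solid torus (of a ball, in the radial case), we find a smooth, compactly supported $\xi\in H$ with $\xi\ge0$ and $\int W(\xi)<0$. By \eqref{EM},
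\begin{equation}\label{dil}
J\big(\xi(\cdot/t)\big)\le\frac t2\big(\|\nabla\xi\|_2^2+\|\ell\xi/r\|_2^2\big)+t^3\int W(\xi),
\end{equation}
which is negative for large $t$. We use Lemma \ref{Lmm} with $d=1$ and $\gamma_0(\pm1)=\pm\xi(\cdot/t)$.

For almost every $\lambda$, Lemmas \ref{Lmm} and \ref{Ldec} give nontrivial nonnegative solutions $w_1,\dots,w_k\in H$ of \eqref{P} whose actions add up to $c(\lambda)>0$. So $k\ge1$, and one of them has action at most $c(\lambda)\le c(0)$. Let $\lambda\to0$ through such values. Proposition \ref{Pconv} yields a critical point $u\in H$ of $J$ with $u\ge0$ and $u\ne0$. The function $V-f(u)/u$ is locally bounded in the connected set $\{r>0\}$, so $u>0$ there by the strong maximum principle. For $\ell=0$, the same argument gives $u>0$ in $\R^3$.

Thus the set
\[
\mathcal S=\{u\in H\setminus\{0\}:J'(u)=0\}
\]
is not empty, and $\inf_{\mathcal S}J>-\infty$ by \eqref{coer}. Proposition \ref{Pconv}, applied with $\lambda_n=0$ to a minimizing sequence, shows that the infimum is attained. \qed

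\begin{remark}
Condition $(f_3)$ was used only to find a point where $J<0$. For fixed $u$ we have $\cE(u)=\omega^2\|u\|_2^2-q\omega\int\phi_uu^2\to\omega^2\|u\|_2^2$ as $q\to0$. Hence the conclusions of Theorem \ref{T1} also hold for small $q$ if merely $W(s_0)<\frac12\omega^2s_0^2$ for some $s_0$. This allows $W\ge0$ and gives vortices of prescribed frequency.
\end{remark}

\subsection{Proof of Theorem \ref{T3}}
If $(f_3)$ fails, then $W\ge0$. By \eqref{delta}, also $W(s)\ge\frac12\omega^2s^2$ for $|s|\le\delta$. Let $(u,\phi)\in H^1(\R^3)\times D$ solve \eqref{E}. For $\ell=0$ and $\bA=0$, the proofs of \eqref{Ebound} and \eqref{poh} use no symmetry. So $3J(u)=T-\|\nabla\phi\|_2^2\le T$, that is,
\[
T+6\int W(u)\le3\cE(u).
\]
By \eqref{Ebound},
\[
3\cE(u)\le\frac{3\omega^2}{q^2\delta^2}\,T+6\int W(u).
\]
If $q>\sqrt3\,\omega/\delta$, it follows that $T=0$, so $u=0$ and $\phi=0$. The last assertion follows from this and Theorem \ref{T1}. \qed

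\section{Multiplicity}

Lemma \ref{Lkey} applies to sign-changing solutions at any level. We can therefore combine it with symmetric minimax values of arbitrary dimension. In this section $\ell=0$ and $H=H_{\rm rad}$.

\subsection{Proof of Theorem \ref{T2}}
Since $W$ is even and $W(s_0)<0$, for each $d\ge1$ there is an odd continuous map $\pi_d:S^{d-1}\to H_{\rm rad}$ such that $\int W(\pi_d(\sigma))<0$ for all $\sigma$; see \cite[Theorem 10]{BL2}. By \eqref{dil} and compactness, for large $t$ the map $\gamma_0(\sigma)=\pi_d(\sigma)(\cdot/t)$ satisfies
\[
J(\gamma_0(\sigma))<0\quad\text{and}\quad\|\gamma_0(\sigma)\|>d\qquad\text{for all }\sigma\in S^{d-1}.
\]
Let $\Gamma_d$ and $c_d(\lambda)$ be the corresponding class and levels of Lemma \ref{Lmm}.

Fix $d$. By Lemma \ref{Lmm} and the radial case of Lemma \ref{Ldec}, for almost every $\lambda$ problem \eqref{P} has a nontrivial radial solution with action exactly $c_d(\lambda)\in[c_d(1),c_d(0)]$. Proposition \ref{Pconv} then gives a radial critical point $u_d$ of $J$ with
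\[
J(u_d)\ge c_d(1).
\]

It remains to show that $c_d(1)\to\infty$. Fix an orthonormal basis of $H_{\rm rad}$, and let $Z_d$ be the orthogonal complement of its first $d-1$ vectors. The embedding $H_{\rm rad}\subset L^3$ is compact \cite{Strauss}, so
\[
\beta_d:=\sup\{\|u\|_3:u\in Z_d,\ \|u\|=1\}\to0 .
\]
Let $0<R\le d$ and $\gamma\in\Gamma_d$. The set $\{\sigma:\|\gamma(\sigma)\|<R\}$ is a symmetric open neighbourhood of $0$ in $\R^d$, whose closure lies in the open unit ball. By the Borsuk--Ulam theorem, the first $d-1$ coordinates of $\gamma$ vanish at some point of its boundary. So the image of $\gamma$ contains a point $u\in Z_d$ with $\|u\|=R$. By \eqref{lower} and \eqref{growth}, for every $\eps>0$,
\[
c_d(1)\ge\tfrac12R^2-C\eps(R^2+R^6)-C_\eps\beta_d^3R^3 .
\]
Letting $d\to\infty$ and then $\eps\to0$, we obtain $\liminf_dc_d(1)\ge R^2/2$. Since $R$ is arbitrary, $J(u_d)\to+\infty$. \qed

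\end{document}
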